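# Simple dg 2-representations: spectra, structure and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laugwitz and Miemietz proved that a strong left cell of a dg 2-category and the weak left cell containing it have the same maximal spectrum. We show that the prime and maximal spectra of any dg 2-representation are independent of the differential, and we prove a structure theorem for all quotient-simple 2-representations. We then classify the Hom-finite ones, up to idempotent completion, for projective bimodules over any finite-dimensional dg algebra and for complexes over any complex fiat 2-category. We also give a counterexample to the previously stated classification of cell 2-representations for projective dg bimodules.

## 1. Introduction

### 1.1. Conventions

We work over a field $k$. Categories are essentially small, gradings are by $\mathbb Z$, and the Koszul sign rule applies. A *dg morphism* is a closed morphism of degree $0$. A full subcategory of a pretriangulated dg category is *thick* if it is closed under shifts, cones and dg retracts.

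A *2-representation* $\mathbf M$ of a dg 2-category $\mathscr C$ is a dg 2-functor from $\mathscr C$ to dg categories. A morphism $\Phi$ of 2-representations carries coherent dg isomorphisms $\Phi(GX)\cong G\Phi(X)$, natural in $G$ and $X$. Equivalence always means dg equivalence, and subrepresentations are full.

The symbol $\natural$ replaces all differentials by zero. A *graded 2-representation* $\mathbf S$ is a 2-representation of $\mathscr C^\natural$ with zero differential. We obtain $\mathbf S^\flat$ by adjoining finite sums, shifts and images of degree-zero idempotents, and call $\mathbf S$ *Karoubian* if $\mathbf S\to\mathbf S^\flat$ is an equivalence.

A *graded ideal* of $\mathbf M$ is a family of homogeneous two-sided ideals stable under all 1-morphisms. It is a *dg ideal* if it is also stable under $d$. We call $\mathbf M$

- *simple* ("quotient-simple" in [LM]) if it is nonzero and has no nonzero proper dg ideal;
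- *complete* if its categories are pretriangulated and dg idempotent complete;
- *Hom-finite* if its morphism complexes have finite total dimension;
- *acyclic* if all its objects are contractible.

Idempotent completion does not affect simplicity (Lemma 1).

For a 1-morphism $X$ of a pretriangulated $\mathscr C$, let $\mathbf R_X$ be the subrepresentation of the principal 2-representation on the objects $GX$. Its thick closure is $\mathbf R_X^{\le}$. The objects whose identities lie in the ideal generated by $\mathrm{id}_X$ form $\mathbf R_X^{\preceq}$. For dg indecomposable $X$, the *strong* and *weak cell 2-representations* are the pretriangulated hulls of the quotients of $\mathbf R_X^{\le}$ and $\mathbf R_X^{\preceq}$ by maximal dg ideals.

### 1.2. Previous results

The best results I know of are the following.

- The maximal dg ideals of $\mathbf R_X^{\le}$ and $\mathbf R_X^{\preceq}$ are in bijection, and each strong cell 2-representation embeds in its weak counterpart [LM, Theorem 4.4.4, Proposition 4.5.3].
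- For complexes over a finitary 2-category $\mathscr D$, weak cell 2-representations correspond to cell 2-representations of $\mathscr D$ [LM, §4.8]. This uses a reduction to 1-morphisms with local endomorphism rings [LM, §4.7].
- For the dg 2-category $\mathscr C_A$ of projective bimodules, [LM, Theorem 5.3.4, Corollary 5.4.3] states a list of the non-acyclic *cell* 2-representations.
- Beyond cell 2-representations, [LM2] relates simple 2-representations to simple dg algebra 1-morphisms, and classifies the non-acyclic ones, under finiteness assumptions, for $\mathscr C_k$.
- Without gradings or differentials, every simple transitive 2-representation of $\mathscr C_A$ is a cell 2-representation [MMZ].

### 1.3. New results

For a graded ideal $I$, put $I_-=\{f\in I: df\in I\}$. A proper graded ideal $P$ is *prime* if $JK\subseteq P$ implies $J\subseteq P$ or $K\subseteq P$, for all graded ideals $J,K$. Prime dg ideals are defined in the same way using dg ideals. Both sets carry the Zariski topology.

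**Theorem A (spectra).**

1. For every 2-representation $\mathbf M$, the map $I\mapsto I_-$ is a homeomorphism from prime graded ideals to prime dg ideals. It restricts to a bijection on maximal ideals.
2. The prime and maximal spectra of both $\mathbf R_X^{\le}$ and $\mathbf R_X^{\preceq}$ are those of $\mathbf R_X^\natural$. They therefore depend only on $\mathscr C^\natural$ and $X$.
3. Suppose $\mathrm{id}_X=e_1+\dots+e_r$ for orthogonal idempotents, not necessarily closed, with each $e_a\mathrm{End}^0(X)e_a$ local. Write $a\preceq b$ if $e_b$ lies in the graded ideal generated by $e_a$. Then the maximal spectrum is in bijection with the minimal equivalence classes of this preorder.

Let $\Lambda=k[x]/(x^2)$, with $|x|=-1$ and $dx=1$. In §4 we turn any graded 2-representation $\mathbf S$ into an acyclic 2-representation $\Lambda\mathbf S$ of $\mathscr C$. In §2 we recall the hull $\mathrm{Tw}\,\mathbf M$ of twisted objects. For a family $T$ of thick subcategories of $H^0\mathbf M$, let $\mathbf M_T$ consist of the objects lying in $T$. In particular, $\mathbf M_0$ consists of the contractible objects.

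**Theorem B (structure).** Let $\mathbf M$ be simple.

1. $\mathbf M$ has a unique maximal graded ideal $\mathfrak r$, and $\mathfrak r^2=0$. Either $\mathfrak r=0$, and we call $\mathbf M$ *ordinary*, or $\mathbf M\cong\Lambda(\mathbf M^\natural/\mathfrak r)$.
2. The assignment $\mathbf S\mapsto\Lambda\mathbf S$ is a bijection, on equivalence classes, from Karoubian simple graded 2-representations to complete simple non-ordinary 2-representations.
3. The nonzero thick subrepresentations of $\mathrm{Tw}\,\mathbf M$ are exactly the $(\mathrm{Tw}\,\mathbf M)_T$, where $T\subseteq H^0\mathrm{Tw}\,\mathbf M$ is thick and $\mathscr C$-stable, possibly zero. All are complete and simple. If $\mathbf M$ is complete, it is equivalent to one of them.

In Theorems C–E, the field $k$ is algebraically closed.

Let $A\neq0$ be a finite-dimensional dg algebra, with blocks $A_i$, block idempotents $1_i$ and graded centre $Z$. Let $\mathscr C_A$ be the monoidal dg category given by the thick closure of the bimodules $\mathbb 1=A$ and $F=A\otimes A$. The version in [LM] has one object for each block. It has the same complete 2-representations, via $\mathbf M\mapsto\prod_i\mathbf M(i)$.

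The natural 2-representation $\mathbf N$ is the thick closure of $A$ in left dg modules. It lies in the 2-representation $\mathbf W$ of all dg modules that are finitely generated and projective as graded modules. Call a thick subcategory $T\subseteq H^0\mathbf W$ *admissible* if it contains $A$ or consists of modules with zero cohomology.

**Theorem C (projective bimodules).**

1. The complete simple 2-representations of $\mathscr C_A$ not annihilated by $F$ are exactly the $(\mathrm{Tw}(\mathbf N\otimes B))_T$, where $B$ is any simple dg algebra and $T$ is thick and stable.
2. The following is a full and irredundant list of the Hom-finite complete simple 2-representations:
   - (a) $\mathbf W_T$, for each admissible $T$;
   - (b) $\Lambda((\mathbf N^\natural)^\flat)$;
   - (c) $\Lambda\mathbf S_i$, for each non-semisimple block $A_i$;
   - (d) $\mathbf V_i$ and $(\mathbf V_i)_0$, for each non-semisimple block with $1_i\notin dZ$.

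   Here $\mathbf S_i$ and $\mathbf V_i$ are the categories of finite-dimensional graded spaces and complexes, respectively. On both, $F$ acts as zero and $A_i$ as the identity.
3. Every non-acyclic member of this list is $\mathbf N$ or some $\mathbf V_i$ if and only if $\mathbf W=\mathbf N$. This holds if $A^{>0}=0$. When it holds, (a) consists only of $\mathbf N$ and $\mathbf N_0$.

**Theorem D (complexes over finitary 2-categories).** Let $\mathscr D$ be a finitary 2-category.

1. The Hom-finite complete simple 2-representations of $C^b(\mathscr D)$ are exactly the $\Lambda(\mathbf S^\flat)$ and the $C^b(\mathbf S)_T$. Here $\mathbf S$ is a simple transitive 2-representation of $\mathscr D$, determined up to equivalence, and $T\subseteq K^b(\mathbf S)$ is thick and stable.
2. If $\mathscr D$ is fiat and $k=\mathbb C$, each $\mathbf S$ contributes exactly three: $C^b(\mathbf S)$, $C^b(\mathbf S)_0$ and $\Lambda(\mathbf S^\flat)$.

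For example, the simple transitive 2-representations of Soergel bimodules over the complex coinvariant algebra of $S_n$ are indexed by partitions of $n$ [MM5]. Complexes of these bimodules therefore have exactly $3p(n)$ Hom-finite complete simple 2-representations.

**Theorem E (a counterexample).** Let $A=k[y]/(y^2)$, with $|y|=1$ and $d=0$. Then $\mathscr C_A$ has infinitely many inequivalent non-acyclic strong cell 2-representations that are not equivalent to any weak cell 2-representation, even after completion. It also has non-acyclic Hom-finite complete simple 2-representations that are not completions of cell 2-representations.

Thus [LM, Corollary 5.4.3] is false as stated, and Theorem C replaces it. The direct dg analogue of [MMZ] also fails. Our proofs do not use the results of [LM, §5]. For general $A$, we do not enumerate the admissible $T$ or decide which of them come from cells.

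**Sources of ideas.** The ideal $I_-$ is Orlov's internal dg ideal [O]. Theorems A(1) and B(1) have ring-theoretic relatives in work of Chin [C], Block [B] and Zimmermann [Z]. Twisted objects that need not be one-sided are standard for derived categories of the second kind [P, GL]. Proposition 5 is in the spirit of the inflation theorem of [MM6], but needs no adjunctions.

## 2. Spanning subcategories and twisted objects

A full subcategory $\mathcal U\subseteq\mathcal M$ *spans* $\mathcal M$ if each identity of $\mathcal M$ is a finite sum
$$\mathrm{id}_Y=\sum_s a_sb_s, \tag{2.1}$$
with homogeneous $b_s:Y\to U_s$ and $a_s:U_s\to Y$, where $U_s\in\mathcal U$. These morphisms need not be closed. Every subcategory spans its thick closure.

An object of $\mathrm{Tw}\,\mathcal M$ is a triple $(X,e,\delta)$. Here $X$ is a formal finite sum of shifts of objects of $\mathcal M$, $e\in\mathrm{End}^0(X)$ is any idempotent, and $\delta\in e\,\mathrm{End}^1(X)e$ satisfies
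$$e(de)(de)e+e(d\delta)e+\delta^2=0. \tag{2.2}$$
The morphism complexes are $e'\mathrm{Hom}(X,X')e$, with differential
$$f\mapsto e'(df)e+\delta'f-(-1)^{|f|}f\delta .$$

Equation (2.2) says that $f\mapsto e\,df+\delta f$ is a differential on $e\,\mathrm{Hom}(-,X)$. So $\mathrm{Tw}\,\mathcal M$ is a model for the right dg modules that are finitely generated and projective as graded modules. In particular, it is pretriangulated and dg idempotent complete, and $\mathcal M$ spans it.

Dg functors and natural transformations extend entrywise, so $\mathrm{Tw}$ applies to 2-representations. It preserves Hom-finiteness.

**Lemma 1.** Let $\mathbf U\subseteq\mathbf M$ be a subrepresentation.

1. If $\mathbf U$ spans, restriction is a bijection on graded ideals and on dg ideals. It preserves inclusions and products.
2. If $\mathbf U$ spans, then $\mathrm{Tw}\,\mathbf U\to\mathrm{Tw}\,\mathbf M$ is an equivalence.
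3. If $\mathbf M$ is simple and $\mathbf U\ne0$, then $\mathbf U$ spans and is simple.
4. For two dg functors on a dg category, restriction to a spanning subcategory is an isomorphism on their complexes of natural transformations.

*Proof.* (1) Inserting (2.1) on both sides of a morphism shows that an ideal is generated by its restriction. Inserting it between two factors shows that restriction preserves products. Conversely, an ideal of $\mathbf U$ generates a stable ideal of $\mathbf M$, which is dg if the original one is. By fullness, it restricts to the original ideal.

(2) For $Y\in\mathrm{Tw}\,\mathbf M$, choose degree-zero maps $\iota:Y\to X$ and $p:X\to Y$ with $p\iota=\mathrm{id}$, where $X$ is a sum of shifts of objects of $\mathbf U$. Put $e=\iota p$ and $\delta=-e(d\iota)p$. Then $e\,d(\iota g)+\delta\iota g=\iota\,dg$ for all $g$. Hence (2.2) holds, and $\iota:Y\to(X,e,\delta)$ is a dg isomorphism.

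(3) Sums of morphisms factoring through $\mathbf U$ form a nonzero dg ideal, so $\mathbf U$ spans. Now apply (1).

(4) If the functors are $\Phi$ and $\Psi$, the unique extension of $\eta$ is
$$\eta_Y=\sum_s(-1)^{|\eta||a_s|}\Psi(a_s)\eta_{U_s}\Phi(b_s).$$
Restriction commutes with $d$. ∎

In particular, $\mathrm{Tw}\,\mathbf N\simeq\mathrm{Tw}\,\mathbf W\simeq\mathbf W$. The last equivalence holds because a triple $(P,e,\delta)$ is represented by the module $eP$ with differential $ed+\delta$.

**Lemma 2.** Let $\mathcal U$ be a thick subcategory of a pretriangulated category $\mathcal M$. Then $Y\in\mathcal U$ if and only if $\mathrm{id}_Y$ has the form (2.1) and $Y$ is a retract, in $H^0\mathcal M$, of an object of $\mathcal U$.

*Proof.* Only sufficiency needs proof. Write $\mathrm{id}_Y=p\iota+dh$, with dg morphisms $p,\iota$ factoring through some $U\in\mathcal U$. Also write $\mathrm{id}_Y=qj$, with degree-zero maps factoring through some $U'\in\mathcal U$.

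The cone $C$ of $\mathrm{id}_{U'}$ lies in $\mathcal U$. It has maps $i_0,i_1:U'\to C$ of degrees $0,-1$, and $p_0,p_1:C\to U'$ of degrees $0,1$, with
$$p_ri_s=\delta_{rs},\qquad di_1=i_0,\qquad dp_0=-p_1 .$$
Put $a=hq$. Then $u=d(i_1j)$ and $v=d(ap_0)$ are dg morphisms, and
$$vu=(da\,p_0+ap_1)(i_0j-i_1\,dj)=da\,j-a\,dj=dh .$$
So $\mathrm{id}_Y=p\iota+vu$, and $Y$ is a dg retract of $U\oplus C$. ∎

The retracts of objects of a triangulated subcategory form a thick subcategory. Applying Lemma 2 to $\mathbf R^{\le}_X$ therefore compares the strong, weak and triangulated left preorders of [LM], without the Krull–Schmidt hypothesis of [LM, §4.9].

**Corollary 3.** $X\le_LY$ if and only if $X\preceq_LY$ and $X\le_L^\Delta Y$.

## 3. Proof of Theorem A

(1) By the Leibniz rule, $I_-$ is an ideal. It is stable because 1-morphisms commute with $d$. It is thus the largest dg ideal contained in $I$. The Leibniz rule also gives
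$$I^2\subseteq I_-\subseteq I. \tag{3.1}$$
If $P$ is a prime graded ideal, then $P_-$ is a prime dg ideal, since a dg ideal lies in $P$ exactly when it lies in $P_-$.

Let $Q$ be a prime dg ideal. Suppose a graded ideal $I$ is nilpotent modulo $Q$. Then so is $I_-$, so $I_-\subseteq Q$ and $I^2\subseteq Q$. Such ideals $I$ are closed under finite sums. Their union $Q^+$ is therefore a graded ideal, with
$$(Q^+)^2\subseteq Q,\qquad (Q^+)_-=Q .$$
In particular, $Q^+$ is proper.

If $JK\subseteq Q^+$, then $J_-K_-\subseteq Q$, so we may assume $J_-\subseteq Q$. By (3.1), $J\subseteq Q^+$. Hence $Q^+$ is prime.

For a prime graded ideal $P$, (3.1) gives $P\subseteq(P_-)^+$. The reverse inclusion follows from $((P_-)^+)^2\subseteq P$. Thus the two constructions are mutually inverse. Moreover, (3.1) gives
$$J\subseteq P\iff J_-\subseteq P_-$$
for every graded ideal $J$. So the bijection is a homeomorphism and an order isomorphism.

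It remains to identify maximal ideals with maximal primes, in either setting. A proper ideal omits some $\mathrm{id}_Y$. By Zorn's lemma, it lies in an ideal maximal among those omitting $\mathrm{id}_Y$. That ideal is prime: any two strictly larger ideals contain $\mathrm{id}_Y$, and hence so does their product. So every proper ideal lies in a prime, as required.

(2) The subrepresentation $\mathbf R_X$ spans both $\mathbf R_X^{\le}$ and $\mathbf R_X^{\preceq}$. Apply Lemma 1(1) and part (1).

(3) Let $I_a$ be the sum of all graded ideals of $\mathbf R_X$ omitting $e_a$. It depends only on the class of $a$. By locality, $e_a\notin I_a$.

Suppose $a$ is minimal. If $b$ is not equivalent to $a$, the ideal generated by $e_b$ omits $e_a$, so $e_b\in I_a$. Hence $\{b:e_b\notin I_a\}$ is exactly the class of $a$. An ideal strictly containing $I_a$ contains $e_a$, hence every $e_b$, hence $\mathrm{id}_X$. So $I_a$ is maximal, and distinct minimal classes give distinct ideals.

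Conversely, a maximal graded ideal $I$ omits some $e_b$. Choose a minimal $a\preceq b$. Then $e_a\notin I$, so $I=I_a$. ∎

## 4. Proof of Theorem B

Let $\mathbf S$ be a graded 2-representation. The categories of $\Lambda\mathbf S$ are $\Lambda\otimes\mathbf S(i)$. Their morphisms are the expressions $f+xg$, with $x$ graded central and $d(f+xg)=g$. A 1-morphism $G$ acts by $f+xg\mapsto Gf+xGg$. A 2-morphism $\alpha$ acts by
$$\widetilde\alpha=\mathbf S(\alpha)+x\,\mathbf S(d\alpha).$$
This is natural and compatible with whiskering, and $d\widetilde\alpha=\widetilde{d\alpha}$. The Leibniz rule gives $\widetilde{\alpha\beta}=\widetilde\alpha\widetilde\beta$. So $\Lambda\mathbf S$ is a 2-representation of $\mathscr C$.

Since $dx=1$, Lemma 1(4) shows that
$$H^0\mathrm{Tw}(\Lambda\mathbf S)=0. \tag{4.1}$$

**Lemma 4.** Let $I$ be a maximal graded ideal of any 2-representation $\mathbf M$. If $I$ is not a dg ideal, then $I+dI=\mathbf M$ and $\mathbf M/I_-\cong\Lambda(\mathbf M^\natural/I)$.

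*Proof.* By the Leibniz rule, $I+dI$ is a graded ideal. It strictly contains $I$, so it equals $\mathbf M$.

Let $\pi:\mathbf M^\natural\to\mathbf S=\mathbf M^\natural/I$ be the projection, and put
$$\phi(f)=\pi(f)+x\,\pi(df).$$
This map preserves composition, commutes with $d$ and with 1-morphisms, and sends $\alpha_Y$ to $\widetilde\alpha_Y$. It is therefore a strict morphism $\mathbf M\to\Lambda\mathbf S$, with kernel $I_-$. Its image contains $\phi(I)=x\,\pi(dI)=x\mathbf S$ and surjects onto $\mathbf S$. Hence $\phi$ is surjective. ∎

*Proof of B(1).* The only prime dg ideal of $\mathbf M$ is $0$. By Theorem A, there is a unique maximal graded ideal $\mathfrak r$, and $\mathfrak r_-=0$. By (3.1), $\mathfrak r^2=0$. If $\mathfrak r\ne0$, apply Lemma 4.

*Proof of B(2).* Let $\mathbf S$ be simple. A nonzero dg ideal of $\Lambda\mathbf S$ contains a nonzero closed morphism. The closed morphisms are exactly those of $\mathbf S$, so the ideal contains all identities. Thus $\Lambda\mathbf S$ is simple. Its maximal graded ideal is $x\mathbf S$, and the quotient recovers $\mathbf S$. Equivalent $\mathbf S$ give equivalent $\Lambda\mathbf S$.

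Sums, shifts and dg summands are defined by closed morphisms. So they exist in $\Lambda\mathbf S$ exactly when $\mathbf S$ is Karoubian. In that case cones also exist: every dg morphism $f=d(xf)$ is null-homotopic, so its cone is a direct sum. Together with B(1), this gives the bijection.

*Proof of B(3).* By Lemma 1, $\mathrm{Tw}\,\mathbf M$ is simple, and each nonzero subrepresentation spans it and is simple. Each $(\mathrm{Tw}\,\mathbf M)_T$ is thick, hence complete. It is nonzero because it contains the cones of all identities.

Conversely, let $\mathbf U$ be a nonzero thick subrepresentation, and let $T$ be the closure of $H^0\mathbf U$ under retracts. Lemma 2 gives $\mathbf U=(\mathrm{Tw}\,\mathbf M)_T$. Finally, the essential image of a complete $\mathbf M$ is thick. ∎

This sharpens the embedding of strong into weak cell 2-representations. Let $I$ be a maximal graded ideal of $\mathbf R_X$. Both associated cell 2-representations contain $\mathbf R_X/I_-$, so their completions are thick subrepresentations of the same hull $\mathrm{Tw}(\mathbf R_X/I_-)$. They coincide exactly when their homotopy categories do. If $dI\not\subseteq I$, then by (4.1) both are $\Lambda((\mathbf R_X^\natural/I)^\flat)$.

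## 5. Proof of Theorem C

We suppress associativity constraints. In a pretriangulated category, one can tensor an object $Y$ with a finite-dimensional complex $V$, and
$$\mathrm{End}(Y\otimes V)=\mathrm{End}(Y)\otimes\mathrm{End}_k(V).$$
Dg functors and natural transformations commute canonically with this operation.

For a dg algebra $B$, the 2-representation $\mathbf N\otimes B$ has the objects of $\mathbf N$ and morphism complexes $\mathrm{Hom}_A(P,Q)\otimes B$. The action is on the first factor.

### 5.1. A factorisation theorem

**Proposition 5.** Let $\mathbf M$ be pretriangulated and let $\Phi:\mathbf N\to\mathbf M$ be a morphism of 2-representations. Let $B$ be the dg algebra of modifications $\Phi\to\Phi$, of all degrees. Then the morphism
$$\mathbf N\otimes B\to\mathbf M,\qquad g\otimes b\mapsto\Phi(g)\,b,$$
is fully faithful.

*Proof.* Put $Y=\Phi(A)$, $E=\mathrm{End}(Y)$ and $A'=\mathrm{End}_A(A)\subseteq\mathrm{End}_k(A)$. Since $A$ spans $\mathbf N$, it suffices to show that
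$$\mu:B\otimes A'\to E,\qquad b\otimes g\mapsto b_A\Phi(g),$$
is bijective.

Identify $FY=\Phi(A\otimes A)=Y\otimes A$, where the last factor is regarded only as a complex. Applying $F$ gives an algebra map
$$\theta:E\to E\otimes\mathrm{End}_k(A),\qquad \theta(\Phi g)=1\otimes g\quad(g\in A').$$

*Step 1: description of $B$.* By Lemma 1(4), the natural endomorphisms of $\Phi$ identify with the graded centraliser $E_0$ of $\Phi(A')$ in $E$. The modification condition is $G(b_P)=b_{GP}$. Both sides are natural in $G$ and $P$, so it suffices to test $P=A$ and $G\in\{\mathbb 1,F\}$. Hence
$$B=\{b\in E_0:\theta(b)=b\otimes1\}. \tag{5.1}$$

*Step 2: $\theta(E)\subseteq E_0\otimes A'$.* Let $L\subseteq\mathrm{End}_k(A)$ consist of the left multiplications. For $g\in A'$ and $l\in L$, the map $g\otimes l$ is a 2-endomorphism of $F$. It acts on $Y\otimes A$ as $\Phi(g)\otimes l$. By naturality, every $\theta(f)$ graded-commutes with these maps. Since the graded centraliser of $L$ is $A'$, we obtain
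$$\theta(f)=\sum_s b_s\otimes g_s,\qquad b_s\in E_0,$$
where $(g_s)$ is a homogeneous basis of $A'$.

*Step 3: $b_s\in B$.* We compute $FF(f)$ on $FFY=Y\otimes A\otimes A$ in two ways. Applying $F$ to $\theta(f)$ gives $\sum_s\theta(b_s)\otimes g_s$.

On the other hand, insertion of a homogeneous $a\in A$ in the middle is a 2-morphism $F\to FF$. It acts at $Y$ as $1\otimes\iota_a$, where $\iota_a(v)=a\otimes v$. Naturality gives
$$FF(f)(1\otimes\iota_a)=(-1)^{|f||a|}(1\otimes\iota_a)\theta(f).$$
As $a$ runs through a basis, these equations determine $FF(f)$. They are satisfied by $\sum_s b_s\otimes1\otimes g_s$. Thus $\theta(b_s)=b_s\otimes1$, and $b_s\in B$ by (5.1).

*Step 4: conclusion.* We now have $\theta:E\to B\otimes A'$, with $\theta\mu=\mathrm{id}$. Multiplication $m:F\to\mathbb 1$ is a split epimorphism when evaluated at the left module $A$. Hence $m_Y:FY\to Y$ is a split epimorphism. Naturality gives $f\,m_Y=m_Y\theta(f)$, so $\theta$ is injective. Therefore $\mu$ is bijective. ∎

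### 5.2. Proof of C(1)

First, $\mathbf N\otimes B$ is simple exactly when $B$ is. A dg ideal $J$ of $B$ gives a dg ideal $\mathbf N\otimes J$. Conversely, a nonzero dg ideal $K$ contains a nonzero element $f\in A'\otimes B$. Relative to a basis of the last factor of $FA=A\otimes A$, the morphism $F(f)$ is a nonzero matrix with entries in $\mathrm{id}_A\otimes B$. So $\{b:\mathrm{id}_A\otimes b\in K\}$ is a nonzero dg ideal of $B$. If $B$ is simple, this ideal contains $1$, and $K$ is everything.

The same argument shows that $\mathbf N^\natural$ is simple.

Now let $\mathbf M$ be complete and simple, with $FX\ne0$ for some object $X$. The formula
$$\Phi(P)=(P\otimes A)X$$
defines a nonzero morphism $\mathbf N\to\mathbf M$, where $P\otimes A$ is regarded as a bimodule. By Proposition 5, some $\mathbf N\otimes B$ is equivalent to a nonzero subrepresentation of $\mathbf M$. By Lemma 1, $B$ is simple and $\mathrm{Tw}\,\mathbf M\simeq\mathrm{Tw}(\mathbf N\otimes B)$. Theorem B(3) proves C(1).

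### 5.3. Proof of C(2) when $F$ acts nontrivially

**Lemma 6.** A finite-dimensional simple dg algebra is isomorphic to $\mathrm{End}_k(V)$ or $\Lambda\otimes\mathrm{End}_k(V)$, for some finite-dimensional complex $V$.

*Proof.* A finite-dimensional graded division algebra is concentrated in degree $0$, so it equals $k$. By the graded Wedderburn theorem, a finite-dimensional graded-simple algebra is $\mathrm{End}_k(V)$ for a graded space $V$. Theorem B(1), applied to the trivial 2-category, now settles the non-ordinary case.

If $B$ is ordinary, choose a degree-zero idempotent $e$ with $eBe=k$. The operator $v\mapsto(dv)e$ on $V=Be$ satisfies the Leibniz rule. Its square is $B$-linear of degree $2$, hence zero. So $B\cong\mathrm{End}_k(V)$ as dg algebras. ∎

If $\mathbf M$ is Hom-finite, the algebra $B$ in §5.2 is finite-dimensional. The functor $P\mapsto P\otimes V$ then embeds $\mathbf N\otimes B$ fully faithfully in $\mathbf N$ or in $\mathbf N\otimes\Lambda$.

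In the second case, Theorem B(1) gives $\mathbf N\otimes\Lambda\cong\Lambda(\mathbf N^\natural)$. By (4.1) and B(3), $\mathbf M$ is the 2-representation (b).

In the first case, $\mathbf M\simeq\mathbf W_T$ for a stable thick $T$, and $\mathbf M$ is ordinary. Stability is equivalent to $FT\subseteq T$. Since $FP=A\otimes P$ is homotopy equivalent to $A\otimes H^*(P)$, stability is equivalent to admissibility.

It remains to prove irredundancy. By Lemma 1(2), an equivalence $\mathbf W_T\simeq\mathbf W_{T'}$ extends to an autoequivalence $\Psi$ of $\mathbf W$ carrying $T$ onto $T'$. Let $j:\mathbf N\to\mathbf W$ be the inclusion, and let $V$ be the complex of modifications $j\to\Psi j$.

Apply Proposition 5 to $j\oplus\Psi j$ and take the off-diagonal component. This shows that evaluation $A\otimes V\to\Psi A$ is an isomorphism. In particular, $V$ is finite-dimensional. By Lemma 1(4), evaluation extends to a natural dg isomorphism $P\otimes V\cong\Psi P$ on $\mathbf W$. Hence $T'\subseteq T$, and by symmetry $T=T'$.

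### 5.4. Proof of C(2) when $F$ acts as zero

The following two observations apply to both dg and graded 2-representations annihilated by $F$.

*(i) Every homogeneous ideal of the underlying category is stable.* Modulo maps factoring through $F$, we can write $\mathrm{id}_G=\sum\alpha_s\beta_s$, with $\beta_s:G\to\mathbb 1$ and $\alpha_s:\mathbb 1\to G$. Then $G(f)=\sum\pm\alpha_sf\beta_s$.

*(ii) An equivalence $\Psi$ of underlying categories that commutes with $Z=\mathrm{End}(\mathbb 1)$ is an equivalence of 2-representations.* Define $\Psi(GX)\to G\Psi(X)$ to be the identity for $G=\mathbb 1$, and the map between zero objects for $G=F$. This is natural, so it extends uniquely to a natural dg isomorphism for all $G$, by Lemma 1(4). Compatibility with composition follows from the same uniqueness.

Let $\mathbf M$ be Hom-finite, complete and simple. If it is ordinary, then (i) and Lemmas 1 and 6, applied to one nonzero object, identify the category $\mathrm{Tw}\,\mathbf M$ with finite-dimensional complexes. Otherwise $\mathbf M\simeq\Lambda\mathbf S$, and the same reasoning identifies $\mathbf S$ with finite-dimensional graded spaces.

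In either category, natural endomorphisms of the identity are scalars. So $Z$ acts through the residue character $\varepsilon_i:Z\to k$ of one block. By (ii), $i$ determines $\mathrm{Tw}\,\mathbf M$ or $\mathbf S$, respectively. Distinct $i$ give inequivalent 2-representations.

The bimodule $A_i$ is a graded retract of a sum of shifts of $F$ exactly when $A_i$ is separable, that is, semisimple. Since $A_i$ acts nontrivially, it is not semisimple. In the ordinary case we also need $\varepsilon_id=0$. This is equivalent to $1_i\notin dZ$: if $z\in1_iZ^{-1}$ and $\varepsilon_i(dz)\ne0$, then $1_i=d(z(dz)^{-1})$.

For existence, apply Theorem A(3) to $\mathbf P=\mathbf R_{\mathbb 1}$ and $\mathrm{id}_{\mathbb 1}=\sum1_j$. These idempotents are pairwise incomparable, because $1_i$ acts as zero on the right of $G\otimes_AA_j$ for $j\ne i$. So the largest graded ideal $I_i$ omitting $1_i$ is maximal.

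Suppose $A_i$ is not semisimple. The morphisms factoring through graded projective bimodules form a stable ideal omitting $1_i$, so they lie in $I_i$. Each $FG$ is graded projective. Hence $F$ annihilates
$$\mathbf S_i=(\mathbf P^\natural/I_i)^\flat .$$
On $\mathbf S_i$ the centre acts through $\varepsilon_i$, so $I_i\cap Z=\ker\varepsilon_i$.

If $\varepsilon_id=0$, then $1_i\notin I_i+dI_i$. By Lemma 4, $I_i$ is a dg ideal, and we take $\mathbf V_i=\mathrm{Tw}(\mathbf P/I_i)$. Its homotopy category has exactly two thick subcategories, both stable. Theorem B now gives precisely (c) and (d).

### 5.5. Proof of C(3)

If $\mathbf W\ne\mathbf N$, then B(3) and C(2) show that $\mathbf W$ is non-acyclic and inequivalent to $\mathbf N$ and to every $\mathbf V_i$.

Suppose $\mathbf W=\mathbf N$. If $H^*(P)=0$, then $\mathrm{Hom}(-,P)$ has zero cohomology on $A$, hence on all of $\mathbf N$. So $P$ is contractible. The only admissible $T$ are therefore $0$ and $H^0\mathbf N$.

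Finally, suppose $A^{>0}=0$, and let $0\ne P\in\mathbf W$. As a graded module, $P$ is a sum of shifts of modules $Ae$, with $e\in A^0$ idempotent. These idempotents are closed, and so is every element of the top degree of $P$. The summands generated in that degree thus form a nonzero dg submodule $P'\in\mathbf N$.

The inclusion $P'\subseteq P$ is graded split, and $P/P'\in\mathbf N$ by induction on dimension. So $P$ is a cone of a morphism in $\mathbf N$, and $P\in\mathbf N$. ∎

## 6. Proof of Theorem D

Regard $\mathscr D$ as a dg 2-category in degree $0$. It has the same pretriangulated 2-representations as $C^b(\mathscr D)$ [LM, §3.2]. They have the same stable ideals, since a complex of 1-morphisms acts on a morphism by a diagonal matrix. So we work with $\mathscr D$.

**Lemma 7.** Every Hom-finite Karoubian simple graded 2-representation $\mathbf Q$ of $\mathscr D$ is equivalent to $\mathbf S^\flat$ for a simple transitive $\mathbf S$, unique up to equivalence.

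*Proof.* The degree-zero categories of $\mathbf Q$ are Krull–Schmidt. By Hom-finiteness, no nonzero object is isomorphic in degree $0$ to a nontrivial shift of itself.

Fix an indecomposable $X$. Simplicity and the locality of $\mathrm{End}^0(X)$ give:

$(*)$ For every nonzero homogeneous $f$, there are a 1-morphism $G$ and homogeneous $a,b$ such that $aG(f)b$ is a degree-zero automorphism of $X$.

Let $\mathbf S$ be the full subrepresentation on the degree-zero summands of the objects $GX$. Since $\mathscr D$ is finitary, it has finitely many indecomposables. If $X\langle r\rangle\in\mathbf S$, then $\mathbf S\langle r\rangle\subseteq\mathbf S$, which forces $r=0$.

Let $Y\in\mathbf S$ be indecomposable. By $(*)$ for $\mathrm{id}_Y$, some shift of $X$ is a summand of some $GY$. That shift must be $X$ itself. If also $Y\langle n\rangle\in\mathbf S$, then $X\langle n\rangle\in\mathbf S$, so $n=0$. Thus every homogeneous isomorphism between indecomposables of $\mathbf S$ has degree $0$.

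Now let $f\neq0$ be homogeneous in $\mathbf S$. Decompose the source and target of $G(f)$ in $(*)$ into indecomposables. By locality, some matrix entry $g$ has $a'gb'$ invertible. Then $b'$ is a split monomorphism and $a'$ a split epimorphism between indecomposables. Both are invertible, so $g$ is invertible, and $|f|=|g|=0$.

Hence $\mathbf S$ is concentrated in degree $0$. By Lemma 1(3), it is simple transitive and $\mathbf Q\simeq\mathbf S^\flat$. For any simple transitive $\mathbf S'$, this construction applied to any indecomposable of $\mathbf S'^\flat$ returns a shift of $\mathbf S'$. This proves uniqueness. ∎

*Proof of D(1).* Theorem B(2) and Lemma 7 settle the non-ordinary case.

Let $\mathbf M$ be ordinary, and write $(\mathbf M^\natural)^\flat\simeq\mathbf S^\flat$. Forgetting $\delta$ gives a fully faithful morphism
$$(\mathrm{Tw}\,\mathbf M)^\natural\to(\mathbf M^\natural)^\flat .$$
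An object $(X,e)$ of $\mathbf S$ has no nonzero endomorphisms of degree $2$. So $(X,e,0)$ satisfies (2.2), and every object of $\mathbf S$ lifts.

The preimage of $\mathbf S$ is a subrepresentation concentrated in degree $0$. It therefore has zero differential and is equivalent to $\mathbf S$. By Lemma 1,
$$\mathrm{Tw}\,\mathbf M\simeq\mathrm{Tw}\,\mathbf S\simeq C^b(\mathbf S).$$
Theorem B(3) gives the list and the simplicity of its members. Uniqueness of $\mathbf S$ follows from Lemma 7.

*Proof of D(2).* The *apex* $\mathcal J$ of $\mathbf S$ is the unique maximal two-sided cell that does not annihilate $\mathbf S$. We use [KMMZ, Theorem 2]:

> If $\mathbf S$ is a simple transitive 2-representation of a fiat 2-category over $\mathbb C$, and $G$ lies in its apex, then $GL$ is projective for every object $L$ of the abelianisation of $\mathbf S$.

Let $T\ne0$ be thick and stable, and take a non-contractible $P\in T$. It is a bounded complex of projectives in the abelianisation, so some $L=H^n(P)$ is nonzero.

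The additive closure of $\{G'Q:G'\in\mathcal J,\ Q\in\mathbf S\}$ is a nonzero subrepresentation, so it equals $\mathbf S$. Thus $\mathrm{Hom}(G'Q,L)\ne0$ for some such $G',Q$. The adjoint $G$ of $G'$ also lies in $\mathcal J$, and $GL\ne0$.

Since $G$ is exact, $GP$ is a bounded complex of projectives with nonzero projective cohomology. It is therefore homotopy equivalent to its cohomology. So $T$ contains a nonzero object of $\mathbf S$, and by transitivity $T=K^b(\mathbf S)$.

The three resulting 2-representations are distinguished by acyclicity and by whether they are ordinary. ∎

## 7. Proof of Theorem E

Let $A=k[y]/(y^2)$, with $|y|=1$ and $d=0$. This algebra satisfies the hypotheses of [LM, §5].

**A family of simple 2-representations.** For $\lambda\in k$, let $P_\lambda\in\mathbf W$ be free on a degree-zero generator $u$, with $du=\lambda yu$. The complex $\mathrm{Hom}_A(P_\lambda,P_\mu)$ is
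$$k\xrightarrow{\ \mu-\lambda\ }k$$
in degrees $0,1$.

For $\Sigma\subseteq k$, let $T_\Sigma$ be the thick subcategory generated by the $P_\lambda$ with $\lambda\in\Sigma$. The computation shows that $P_\mu\in T_\Sigma$ exactly when $\mu\in\Sigma$. Since $P_0=A$, and $H^*(P_\lambda)=0$ for $\lambda\ne0$, every $T_\Sigma$ is admissible. By Theorem C, the $\mathbf W_{T_\Sigma}$ are simple and pairwise inequivalent. They are non-acyclic for $\Sigma\neq\emptyset$.

**Twisted bimodules in $\mathscr C_A$.** Let $m:F\to\mathbb 1$ be multiplication. The element $\omega=y\otimes1-1\otimes y$ satisfies $y\omega=-\omega y$. So $\sigma(a)=\omega a$ defines a degree-one bimodule map $\sigma:\mathbb 1\to F$, with $m\sigma=0$. Let $G_\lambda$ be the bimodule $F$ with differential $\lambda\sigma m$.

We claim that $G_\lambda\in\mathscr C_A$. This is clear for $\lambda=0$. For $\lambda\ne0$, let $s:\mathbb 1\to\mathbb 1\langle-1\rangle$ be the canonical degree-one isomorphism, and put
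$$H=\mathbb 1\oplus F\oplus\mathbb 1\langle-1\rangle,\qquad D(a,v,a')=\bigl(0,\ \sigma a,\ s(mv-\lambda^{-1}a)\bigr).$$
Then $D^2=0$ and $D$ is strictly triangular. So $(H,D)$ is an iterated cone and lies in $\mathscr C_A$. Define degree-zero bimodule maps
$$\iota(v)=(\lambda mv,\ v,\ 0),\qquad p(a,v,a')=v+\lambda\sigma s^{-1}a'.$$
Using $m\sigma=0$, we find
$$p\iota=\mathrm{id},\qquad D\iota(v)=(0,\lambda\sigma mv,0)=\iota(\lambda\sigma mv),$$
$$pD(a,v,a')=\lambda\sigma mv=\lambda\sigma m\,p(a,v,a').$$
Thus $G_\lambda$ is a dg direct summand of $H$, proving the claim.

**Their cell 2-representations.** We have $\mathrm{End}^0(G_\lambda)=k$, so $G_\lambda$ is dg indecomposable. It lies in the weak left cell of $F$. By Theorem A(3), its strong and weak cells each have a unique maximal dg ideal.

Consider the morphism of 2-representations
$$\pi=-\otimes_Ak:\ \mathbf R_F^{\preceq}\to\mathbf W .$$
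It is full, because $F$ spans the source and $\mathrm{End}(F)\to\mathrm{End}_A(A)$ is surjective. Also $\pi(G_\lambda)=P_\lambda$. Since nonzero subrepresentations of $\mathbf W$ are simple, the kernel of $\pi$ is the maximal dg ideal both on $\mathbf R_F^{\preceq}$ and on each $\mathbf R_{G_\lambda}^{\le}$.

It follows that the completed strong cell 2-representation of $G_\lambda$ is $\mathbf W_{T_{\{\lambda\}}}$. The completed weak cell 2-representation of $F$ is $\mathbf W_T$ for some $T$ containing *every* $P_\lambda$. By Theorem C, these are all inequivalent.

Every 1-morphism is, as a graded bimodule, a sum of shifts of $\mathbb 1$ and $F$. So the only other weak left cell is that of $\mathbb 1$. Its unique weak cell 2-representation is annihilated by $F$, by §5.4. This proves the first assertion.

Finally, there are at most $|k|$ isomorphism classes of finite-dimensional dg bimodules. By Theorem A(3), each gives finitely many cell 2-representations. There are $2^{|k|}$ inequivalent $\mathbf W_{T_\Sigma}$, which proves the second assertion. ∎

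The gap in [LM] is in the proof of its Proposition 5.2.1. That proof treats every 1-morphism that is projective as a graded bimodule as lying in the thick closure of $F$. For $\lambda\ne0$, the bimodule $G_\lambda$ does not lie there, since $P_\lambda\notin\mathbf N$.
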